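\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Local Posterior Contraction and Root-$n$ Inference Are Incompatible for Every Prior in Nonparametric Multivariate Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether one posterior distribution can estimate a regression function, or its partial derivatives, at the rate dictated by the smoothness at each point, and also estimate a given weighted average of the function at the rate $n^{-1/2}$. A kernel estimator shifted by a constant does both. We show that in general no posterior does, even if the prior is chosen with knowledge of the weight, the design, the smoothness and the sample size. For $\beta$-H\"older functions of $d$ variables and weights of $L_1$-smoothness $\gamma<d/2$, the best rate that a locally accurate posterior can guarantee for the average is exactly $n^{-(\beta+\gamma)/(2\beta+d)}$. This is the bias of an ordinary plug-in estimator, so no choice of prior reduces its order. For posterior means, and for least squares with any penalty, the loss already occurs for the average over half of the cube when $d\geq3$ and a first derivative is to be estimated locally. For least favorable weights, credible intervals shorter than this rate fail to cover. A correction applied after Bayes' rule restores exact coverage and preserves the local rates.
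\end{abstract}

\section{Introduction}

Suppose that we observe
\begin{equation}\label{eq:model}
Y(x)=f(x)+\varepsilon(x),\qquad x\in\cX,
\end{equation}
where $\cX$ is a regular grid of $n$ points in $[0,1]^d$ and the errors are independent $\mathrm{N}(0,1)$ variables. A prior on $f$ produces one posterior distribution, from which inference on function values, derivatives and averages is read off. It is a basic question whether this one distribution can be accurate for all of them together.

Several results point to a positive answer. Yoo and Ghosal \cite{yg} showed that a conjugate tensor product spline prior gives optimal pointwise and $L_\infty$-contraction rates, with credible sets of guaranteed coverage. They observed that the same prior serves $f$ and its mixed partial derivatives. Hoffmann et al.\ \cite{hrs} obtained adaptive $L_\infty$-rates. Ro\v{c}kov\'a and Rousseau \cite{rr} showed that some posteriors adapt to smoothness that varies from point to point. Castillo and Nickl \cite{cn} and Ray \cite{ray} proved Bernstein--von Mises theorems under which a rate-optimal posterior is also efficient for sufficiently smooth linear functionals.

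For rougher functionals, three kinds of negative results are known. First, particular adaptive priors have a non-negligible bias \cite{rivoirard,cr}. Second, priors that ignore the weight defining the functional can fail \cite{robins,coda}. Third, if the class of functionals is very large, then every plug-in estimator fails, Bayesian or not \cite{br}. None of these rules out a prior built for the functional at hand. Indeed, Ritov et al.\ \cite{coda} construct such priors that are efficient for the functional and globally minimax for the function, and Ray and van der Vaart \cite{rv} remove the bias by adding a least favorable direction to the prior. Yiu et al.\ \cite{yiu} correct the posterior instead. The survey \cite{survey} lists the relation between contraction, functional estimation and prior design as an open direction.

We show that there is a limit to what the choice of prior can achieve. Call a procedure \emph{local} if its error at a point is governed by the smoothness of $f$ at that point. Kernel estimators have this property, and spatial adaptation requires it. Our main results say that, for suitable weights, every local posterior has the full plug-in bias. The likelihood is correct, there is only one functional, and the prior is arbitrary. Moreover, a single linear estimator of $f$ is local and unbiased for the functional. So the obstruction is neither the difficulty of the problem nor the plug-in principle. To our knowledge, no polynomial gap between such an estimator and all posteriors has been published.

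The cause is a symmetry. The derivative of the posterior mean with respect to the data is a covariance matrix. Hence a posterior mean that responds correctly to changes in the average with weight $\psi$ must also reproduce a small multiple of $\psi$ added to $f$, including its sharp features. A local procedure cannot reproduce features that are locally below the noise level. That Bayes rules are gradients is classical \cite{brown}, and \cite{gn} relates this to penalized least squares. The change of measure that we use to exploit locality is in the spirit of Brown and Low \cite{bl}.

Section~\ref{sec:prelim} sets up the notation. Section~\ref{sec:prior} gives the symmetry and the upper bounds. Section~\ref{sec:mean} treats posterior means for fixed weights, and Section~\ref{sec:cred} treats contraction and credible intervals for least favorable weights. The proofs follow in Section~\ref{sec:proof}, with auxiliary lemmas in the Appendix.

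\section{Assumptions and preliminaries}\label{sec:prelim}

Let $n=m^d$ with $m$ even, and $\cX=\{(i-1/2)/m:i=1,\dots,m\}^d$. To avoid boundary corrections, all functions are $1$-periodic in each coordinate. Put $\ip{f}{g}=n^{-1}\sum_{x\in\cX}f(x)g(x)$, and let $\|\cdot\|_1$ and $\|\cdot\|_2$ be the corresponding norms on the design. The norm $\|\cdot\|_\infty$ is the supremum over $\mathbb{R}^d$. For a multi-index $r$, $D^r$ is the mixed partial derivative of order $|r|=\sum_kr_k$, and $D^0f=f$. We write $\mathrm{P}_f$ and $\E_f$ for probability and expectation under \eqref{eq:model}. Constants in $\lesssim$ and $\asymp$, and constants named $c$ or $C$, depend only on $d$ and the fixed parameters $\beta,\gamma,\Lambda,s$ introduced below.

Fix $\beta>0$, let $\ell$ be the largest integer smaller than $\beta$, and put
\[
h=n^{-1/(2\beta+d)},\qquad\text{so that}\qquad nh^{2\beta+d}=1,\quad mh=h^{-2\beta/d}.
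\]
For $f\in C^\ell$ with Taylor polynomial $T_xf$ of degree $\ell$ at $x$, the H\"older constant at $x$ is
\[
[f]_x=\sup_{y\neq x}\frac{|f(y)-T_xf(y)|}{|y-x|^{\beta}}.
\]
For $R\geq1$ define
\[
\cF(R)=\Big\{f:\|f\|_\infty\leq1,\ \sup_x[f]_x\leq R\Big\},\qquad
\cF_x(R)=\{f\in\cF(R):[f]_x\leq1\}.
\]

A \emph{procedure} is a random function $\theta$ whose law given $Y$ does not depend on $f$. It may be a point estimator or a draw from a posterior. The expectation $\E_f$ includes this randomization.

\begin{definition}\label{def:local}
Let $|r|<\beta$ and $M\geq1$. A procedure $\theta$ is \emph{$(M,R)$-local for $D^r$} if
\begin{equation}\label{eq:local}
\E_f|D^r\theta(x)-D^rf(x)|^2\leq M^2h^{2(\beta-|r|)}\qquad\text{for all $x$ and all $f\in\cF_x(R)$.}
\end{equation}
If $r\neq0$, it is understood that $\theta\in C^{|r|}$. A posterior is local if a draw from it is local.
\end{definition}

Here $h^{\beta-|r|}$ is the minimax pointwise rate. For a posterior, the left side of \eqref{eq:local} is the posterior mean square error, the quantity through which pointwise contraction is proved in \cite{yg}. The definition asks that roughness away from $x$, measured by $R$, should not spoil the estimate at $x$. Both $M$ and $R$ may depend on $n$.

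The functionals are weighted averages $L(f)=\ip{\psi}{f}$ with a known weight $\psi$.

\begin{definition}\label{def:weights}
For $\gamma>0$ and $\Lambda\geq1$, the class $\Psi(\gamma,\Lambda)$ consists of the weights $\psi\geq0$ with $\ip{\psi}{1}\geq1/\Lambda$ and $\|\psi\|_2\leq\Lambda$, such that $\|\psi-p\|_1\leq\Lambda h^\gamma$ for some trigonometric polynomial $p$ with frequencies in $[-1/h,1/h]^d$.
\end{definition}

The last condition expresses smoothness of order $\gamma$ in $L_1$. Two examples, defined for $0<x_1<1$, are
\[
\psi_0(x)=1\{x_1<1/2\},\qquad \psi_s(x)=\{x_1(1-x_1)\}^{-s},\quad 0<s<1/2.
\]
Up to normalization, $\psi_0$ gives the average over half of the cube, and $\psi_s$ gives the mean response when the first covariate is reweighted to a beta distribution. By Lemma~\ref{lem:weights}, $\psi_s\in\Psi(1-s,\Lambda)$ for $0\leq s<1/2$ and some fixed $\Lambda$.

\section{Priors and the gradient property}\label{sec:prior}

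Let $\Pi$ be any prior on the regression function. It may depend on $n,\cX,\beta,M,R$ and $\psi$. It may be improper, provided that the posterior is proper for all data. The function
\[
\Phi(y)=n^{-1}\log\int\exp\{n\ip{y}{\theta}-n\|\theta\|_2^2/2\}\,d\Pi(\theta)
\]
is finite. By Jensen's inequality, the posterior mean $\widehat f_y$ for data $y$ satisfies
\begin{equation}\label{eq:gradient}
\Phi(y')\geq\Phi(y)+\ip{\widehat f_y}{y'-y}\qquad\text{for all }y,y'\in\mathbb{R}^{\cX}.
\end{equation}

\begin{definition}
An estimator $\widehat f=\widehat f_Y$ is a \emph{gradient estimator} if \eqref{eq:gradient} holds for some real-valued function $\Phi$, which is then convex.
\end{definition}

A minimizer of $\|Y-\theta\|_2^2+\mathrm{pen}(\theta)$, over any set of functions and with any penalty, is also a gradient estimator. To see this, take $\Phi(y)=\max_\theta\{\ip{y}{\theta}-\|\theta\|_2^2/2-\mathrm{pen}(\theta)/2\}$. The symmetry described in the introduction takes the following form.

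\begin{lemma}[Reciprocity]\label{lem:recip}
Let $\widehat f$ be a gradient estimator. Let $g,u,z$ be functions with $g=\lambda(\psi-z)$ on $\cX$ for some $\lambda>0$. With suprema over $f=ag+bu$, $0\leq a,b\leq1$, put
\[
\delta=\sup_f|\E_fL(\widehat f)-L(f)|,\qquad \zeta(v)=\sup_f\E_f|\ip{v}{\widehat f}|,
\]
where an undefined bias counts as infinite. Then
\[
\ip{\psi}{u}\leq2\delta+2\zeta(z)+2\zeta(u)/\lambda .
\]
\end{lemma}

For the upper bounds we use a conjugate prior. Fix a smooth even function $\varphi:\mathbb{R}^d\to[0,1]$ that equals $1$ on $[-1,1]^d$ and vanishes outside $[-2,2]^d$. For a bandwidth $t$ with $4/m<t\leq1$, define the smoother
\[
S_tg(x)=\sum_{k\in\mathbb{Z}^d}\varphi(tk)\,\ip{g}{e^{-2\pi ik^T\cdot}}\,e^{2\pi ik^Tx},\qquad Q_t=(1-n^{-1})S_t .
\]
The real trigonometric basis functions with frequencies in $[-2/t,2/t]^d$ are orthonormal on the design. Let $\Pi_t$ give them independent $\mathrm{N}(0,\lambda_k/\{n(1-\lambda_k)\})$ coefficients, where $\lambda_k=(1-n^{-1})\varphi(tk)$. The posterior mean is $Q_tY$, and the coefficients are a posteriori independent with variances $\lambda_k/n$.

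Given a draw $\theta$ from $\Pi_h(\cdot|Y)$, define the corrected draw
\begin{equation}\label{eq:corrected}
\widetilde\theta=\theta+\frac{\xi-L(\theta)}{L(1)},\qquad \xi\,|\,(Y,\theta)\sim\mathrm{N}\big(L(Y),\|\psi\|_2^2/n\big).
\end{equation}
This is a one-step correction in the spirit of \cite{br,yiu}, applied to the whole function by adding a constant.

\begin{proposition}\label{prop:upper}
There is a constant $M_0$ such that the following hold for all large $n$, all $\psi\in\Psi(\gamma,\Lambda)$ and all $|r|<\beta$.
\begin{enumerate}
\item[(a)] For every $R\geq1$, the posterior from $\Pi_h$ is $(M_0,R)$-local for $D^r$, and
\[
\sup_{f\in\cF(R)}\E_f|L(\theta)-L(f)|^2\lesssim n^{-1}+R^2n^{-2(\beta+\gamma)/(2\beta+d)}.
\]
\item[(b)] If $R\leq h^{-\gamma}$, then $\widetilde\theta$ and the linear estimator $\widetilde f=Q_hY+L(Y-Q_hY)/L(1)$ are $(M_0,R)$-local for $D^r$. For every $f$, $L(\widetilde f)$ is unbiased with variance $\|\psi\|_2^2/n$, and the equal-tailed intervals for $L(\widetilde\theta)$ have exact coverage.
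\end{enumerate}
\end{proposition}

If $\gamma\geq d/2$ and $R$ is fixed, the Gaussian posterior is thus both local and root-$n$ consistent for $L(f)$. If $\gamma<d/2$, the question is whether a better prior can match (b).

\section{Rates for the posterior mean}\label{sec:mean}

\begin{theorem}[Plug-in bias is unavoidable]\label{th:mean}
Consider either of the following cases:
\begin{enumerate}
\item[(i)] $\psi=\psi_0$, $\gamma=1$, $D^r=\partial/\partial x_1$ and $\beta>1$;
\item[(ii)] $\psi=\psi_s$ with $0<s<1/2$, $\gamma=1-s$, $r=0$ and $\beta>0$.
\end{enumerate}
There are constants $C,\kappa\geq1$ such that the following holds whenever $(CM)^\kappa\leq\min(R,n)$. Let $\widehat f$ be a gradient estimator that is $(M,R)$-local for $D^r$, or the mean of a posterior that is $(M,R)$-local for $D^r$. Then
\[
\sup_{f\in\cF(R)}|\E_fL(\widehat f)-L(f)|\geq(CM)^{-\kappa}\,n^{-(\beta+\gamma)/(2\beta+d)}.
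\]
\end{theorem}

Together with Proposition~\ref{prop:upper} and Jensen's inequality, this determines the best Bayesian rate.

\begin{corollary}\label{cor:rate}
Let $d\geq3$ in case (i) and $d\geq2$ in case (ii). Fix $M\geq M_0$ and $R\geq(CM)^\kappa$. With the infimum over all priors whose posterior is $(M,R)$-local for $D^r$,
\[
\inf_\Pi\sup_{f\in\cF(R)}\Big(\E_f\int|L(\theta)-L(f)|^2\,d\Pi(\theta|Y)\Big)^{1/2}\asymp n^{-(\beta+\gamma)/(2\beta+d)}\gg n^{-1/2}.
\]
The linear estimator $\widetilde f$ satisfies the same constraint and attains the rate $n^{-1/2}$.
\end{corollary}

For example, with $\beta=2$ and $d=10$, the rate for the average over half of the cube is $n^{-3/14}$.

\begin{remark}[Spatial adaptation]\label{rem:adapt}
Let $\alpha<\beta$ and $M=n^{o(1)}$. Then we may take $R=n^{o(1)}$. All functions used in the proof satisfy the hypothesis of Lemma~\ref{lem:holder} with $A=h^\beta n^{o(1)}$ and $w=hn^{-o(1)}$. By that lemma with $\alpha$ in place of $\beta$, they lie in the unit $\alpha$-H\"older ball for large $n$. Suppose now that, uniformly over this ball, a posterior has root mean square error $n^{-(\beta-|r|)/(2\beta+d)+o(1)}$ for $D^rf(x)$ at the points where $[f]_x\leq1$. Then its maximal bias for $L(f)$ over the ball is at least $n^{-(\beta+\gamma)/(2\beta+d)-o(1)}$. In particular, logarithmic factors in the local rates do not help.
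\end{remark}

\begin{remark}[Integrals]\label{rem:integral}
In case (i), let $\beta>d/2$, fix $M$ and $R\geq(CM)^\kappa$, and assume locality for all first-order partial derivatives. Then the lower bound of order $n^{-(\beta+1)/(2\beta+d)}$ also holds for the integral of $f$ over the half cube. A linear estimator that is local for these derivatives again attains $n^{-1/2}$.
\end{remark}

\section{Posterior contraction and credible sets}\label{sec:cred}

A large bias of the posterior mean could in principle come from events of small probability. The next theorem shows that, for least favorable weights, the bulk of the posterior is misplaced. It holds in every dimension and for every $\gamma<d/2$, and it needs locality only for function values. It also covers the hierarchical Bayes approach, in which the errors are modeled as $\mathrm{N}(0,\sigma^2)$ and $(\theta,\sigma)$ has an arbitrary joint prior. A point mass at $\sigma=1$ gives the case of known variance.

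\begin{theorem}[Contraction and coverage]\label{th:cred}
Let $0<\gamma<d/2$. There are constants $\Lambda,c,C>0$ such that, for all large $n$ and all $1\leq R\leq h^{-2\beta\gamma/d}$, there exist $\psi\in\Psi(\gamma,\Lambda)$ and $f_1\in\cF(R)$ with the following property. Put $f_0=0$ and
\[
\delta_n=c\,n^{-(\beta+\gamma)/(2\beta+d)}.
\]
Let $\Pi$ be any prior on $(\theta,\sigma)$ whose posterior is $(M,R)$-local for $D^0$, and let
\[
\Delta_n=CMR^{-d/(2\beta+d)}+Ch^{d/2-\gamma}+\sum_{j=0}^1\E_{f_j}\Pi(|\sigma^2-1|>1/30\,|\,Y).
\]
Then
\begin{equation}\label{eq:contract}
\sum_{j=0}^1\E_{f_j}\Pi\big(|L(\theta)-L(f_j)|\leq\delta_n\,\big|\,Y\big)\leq1+\Delta_n .
\end{equation}
Moreover, every interval $I=I(Y)$ with $\Pi(L(\theta)\in I|Y)\geq3/4$ satisfies
\begin{equation}\label{eq:cover}
\sum_{j=0}^1\mathrm{P}_{f_j}\big(L(f_j)\in I,\ \mathrm{length}(I)\leq\delta_n\big)\leq1+2\Delta_n .
\end{equation}
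\end{theorem}

Suppose that $M=o(R^{d/(2\beta+d)})$ and that the posterior of $\sigma$ is consistent uniformly over $\cF(R)$. Then $\Delta_n\to0$, so the posterior of $L(f)$ cannot contract uniformly at a rate $o(\delta_n)$. If a credible interval of length $O_{\mathrm{P}}(n^{-1/2})$ has asymptotic coverage $0.95$ at $f=0$, then its asymptotic coverage at $f_1$ is at most $0.05$. One may take, for instance, $M=M_0$ and $R=\log n$. The correction \eqref{eq:corrected} is then local and has exact coverage, and no prior can take its place.

For fixed $R$, the order of $\delta_n$ is sharp by Proposition~\ref{prop:upper}(a). The condition on $M$ is sharp as well. The minimax pointwise error over all of $\cF(R)$ is of order $R^{d/(2\beta+d)}h^\beta$. So the condition only asks that the posterior gain something at points where $f$ is smoother than elsewhere. If this gain is given up, adding the direction $\psi$ to the prior, as in \cite{coda,rv}, succeeds.

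\begin{proposition}\label{prop:sharp}
For the weight constructed in Theorem~\ref{th:cred}, there is an improper Gaussian prior whose posterior is $(CR^{d/(2\beta+d)},R)$-local for $D^0$ and satisfies $L(\theta)|Y\sim\mathrm{N}(L(Y),\|\psi\|_2^2/n)$.
\end{proposition}

\begin{remark}[Contraction as the hypothesis]\label{rem:prob}
In Theorem~\ref{th:cred}, the moment condition \eqref{eq:local} can be replaced by contraction statements. Suppose that for some $B_n\geq1$,
\begin{align*}
&\sup_{f\in\cF(R)}\E_f\Pi\big(\|\theta-f\|_\infty>B_nR^{d/(2\beta+d)}h^\beta\,\big|\,Y\big)\to0,\\
&\sup_x\sup_{f\in\cF_x(R)}\E_f\Pi\big(|\theta(x)-f(x)|>Mh^\beta\,\big|\,Y\big)=o(B_n^{-2}).
\end{align*}
Then \eqref{eq:contract} and \eqref{eq:cover} hold with an additional $o(1)$ term. At the minimax $L_\infty$-rate, $B_n$ is about $(\log n)^{\beta/(2\beta+d)}$, so an exceptional probability of order $1/\log n$ in the second line suffices.
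\end{remark}

\begin{remark}[Scope]
The weight in Theorem~\ref{th:cred} depends on $n$ and $R$, whereas the weights in Theorem~\ref{th:mean} are fixed. Theorem~\ref{th:mean} assumes known variance. Neither theorem restricts posteriors that are only required to attain a global rate. We have not treated random designs, or the weight $\psi_0$ with locality for function values only.
\end{remark}

\section{Proofs}\label{sec:proof}

We repeatedly use the following consequence of locality.

\begin{lemma}\label{lem:blind}
Let $\theta$ be $(M,R)$-local for $D^r$. If $f'\in\cF_x(R)$ and $n\|f-f'\|_2^2\leq1$, then
\[
\E_f|D^r\theta(x)-D^rf'(x)|\leq2Mh^{\beta-|r|}.
\]
\end{lemma}

\begin{proof}
We have $\E_{f'}(d\mathrm{P}_f/d\mathrm{P}_{f'})^2=\exp(n\|f-f'\|_2^2)\leq e$. Apply the Cauchy--Schwarz inequality and \eqref{eq:local}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:recip}]
We may assume that the right side is finite. By \eqref{eq:gradient}, $\ip{\widehat f_{y+av}}{v}$ is a subgradient of the convex function $a\mapsto\Phi(y+av)$. Hence it is nondecreasing in $a$, and its integral over $[0,1]$ is $\Phi(y+v)-\Phi(y)$. It follows that for every value of the noise,
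\begin{equation}\label{eq:loop}
\int_0^1\ip{g}{\widehat f_{\varepsilon+ag+u}-\widehat f_{\varepsilon+ag}}\,da
=\int_0^1\ip{u}{\widehat f_{\varepsilon+g+bu}-\widehat f_{\varepsilon+bu}}\,db,
\end{equation}
because both sides equal $\Phi(\varepsilon+g+u)-\Phi(\varepsilon+g)-\Phi(\varepsilon+u)+\Phi(\varepsilon)$.

Each of the four monotone integrands lies between its values at the endpoints, which are integrable in $\varepsilon$. So Fubini's theorem applies. Since $g=\lambda(\psi-z)$, the expectation of the left side of \eqref{eq:loop} is at least $\lambda\{\ip{\psi}{u}-2\delta-2\zeta(z)\}$. The expectation of the right side is at most $2\zeta(u)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Let $\theta$ be a draw from $\Pi_t(\cdot|Y)$. The posterior variance of $D^r\theta(x)$ and the sampling variance of $D^rQ_tY(x)$ are both bounded by
\[
n^{-1}\sum_k\lambda_k|2\pi k|^{2|r|}\lesssim n^{-1}t^{-d-2|r|}.
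\]
By Lemma~\ref{lem:kernel}, if $\|f\|_\infty\leq1$, the bias is at most a constant times $[f]_xt^{\beta-|r|}+n^{-1}t^{-|r|}$. Thus
\begin{equation}\label{eq:gaussrisk}
\E_f|D^r\theta(x)-D^rf(x)|^2\lesssim t^{-2|r|}\big([f]_x^2t^{2\beta}+n^{-1}t^{-d}\big).
\end{equation}
Taking $t=h$ proves locality, with a constant free of $R$.

The posterior variance of $L(\theta)$ and the sampling variance of $L(Q_hY)$ are at most $\|\psi\|_2^2/n$ by Bessel's inequality. Let $p$ be as in Definition~\ref{def:weights}. Since $S_h$ is self-adjoint on the design and $S_hp=p$, Lemma~\ref{lem:kernel} gives
\[
|\ip{\psi}{f-S_hf}|=|\ip{\psi-p}{f-S_hf}|\lesssim Rh^{\beta+\gamma}.
\]
Replacing $S_h$ by $Q_h$ changes this by $O(n^{-1})$, which proves (a).

For (b), note that $\widetilde\theta-\theta$ is a constant function. By (a), its mean square is $O(n^{-1}+R^2h^{2\beta+2\gamma})=O(h^{2\beta})$. So $\widetilde\theta$ is local, and so is $\widetilde f=\E(\widetilde\theta|Y)$ by Jensen's inequality. Finally, $L(\widetilde\theta)=\xi$ and $L(\widetilde f)=L(Y)\sim\mathrm{N}(L(f),\|\psi\|_2^2/n)$.
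\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:mean}]
Let $\theta$ be the local procedure, that is, $\widehat f$ itself or a posterior draw. In both situations $\E_f|\ip{v}{\widehat f}|\leq\E_f|\ip{v}{\theta}|$ for every $v$.

Put $N=(C_1M)^\nu$, where $\nu=1$ in case (i) and $\nu=(2\beta+d)/(2s\beta)$ in case (ii). With $s=0$ in case (i), define
\[
H=hN^{2s/(2\beta+d)},\qquad w=H/N,\qquad A=c_0H^\beta .
\]
We first choose the constant $c_0$ small, then $C_1\geq1$ large, and then $C$ and $\kappa$ large. Since $mh$ and $1/h$ are positive powers of $n$, the condition $(CM)^\kappa\leq\min(R,n)$ then ensures
\begin{equation}\label{eq:range}
8/m\leq w\leq H\leq1/8,\qquad N^\beta\leq R .
\end{equation}

\emph{Step 1: the functions.} Let $\rho(x)$ be the distance from $x_1$ to $\mathbb{Z}$. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

In case (i), let $G$ be the convolution of $\psi_0$ in $x_1$ with $w^{-1}k(\cdot/w)$, where $k$ is a fixed smooth even probability density supported in $[-1,1]$. Let $u_0$ be the periodization of $\omega(x_1/w)$. Here $\omega$ is a fixed smooth odd function supported in $[-1,1]$, with $0\leq\omega\leq1$ on $[0,1]$ and $\omega=1$ on $[1/4,3/4]$.

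In case (ii), let $G=\psi_s\chi(\rho/w)$ and $u_0=1-\chi(\rho/w)$.

In both cases put
\[
z=\psi-G,\qquad \lambda=Aw^s,\qquad g=\lambda G,\qquad u=Au_0 .
\]
Every $f=ag+bu$ with $0\leq a,b\leq1$ satisfies
\begin{equation}\label{eq:fbounds}
\|D^jf\|_\infty\lesssim Aw^{-|j|}\quad(|j|\leq\ell+1),\qquad |f|\lesssim A(w/\rho)^s\quad\text{on }\cX .
\end{equation}

\emph{Step 2: a local procedure cannot follow these functions.} Fix such an $f$ and a point $x$. Define
\[
f'(y)=f(y)\prod_{k\in\mathbb{Z}^d}\chi(|y-x-k|/H).
\]
Since $w\leq H$, the first bound in \eqref{eq:fbounds} also holds for $f'$. We have $Aw^{-\beta}=c_0N^\beta\leq c_0R$. For small $c_0$, Lemma~\ref{lem:holder} therefore gives $f,f'\in\cF(R)$, and also $\|f'\|_\infty\leq H^\beta$. As $f'$ vanishes within distance $H$ of $x$, it follows that $[f']_x\leq1$ and $D^rf'(x)=0$.

The functions $f$ and $f'$ differ only within distance $2H$ of $x+\mathbb{Z}^d$. Because $2s<1$ and $mH\geq1$, the second bound in \eqref{eq:fbounds} gives
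\[
n\|f-f'\|_2^2\lesssim nA^2w^{2s}H^{d-2s}=c_0^2(H/h)^{2\beta+d}N^{-2s}=c_0^2 .
\]
For small $c_0$, Lemma~\ref{lem:blind} applies and yields
\begin{equation}\label{eq:blind}
\E_f|D^r\theta(x)|\leq2Mh^{\beta-|r|}\qquad\text{for all $x$ and all $f=ag+bu$, $0\leq a,b\leq1$.}
\end{equation}

\emph{Step 3: case (i).} Let $v$ be $z$ or $u_0$. Then $|v|\leq1$, $v$ vanishes at distance more than $w$ from the hyperplanes $x_1\in\frac12\mathbb{Z}$, and $v$ is odd about each of them. The design is symmetric about these hyperplanes and does not meet them. Pair each design point $x$ in the support of $v$ with its mirror image $x^-$ in the nearest hyperplane. Integrating \eqref{eq:blind} along the segment between them gives
\[
\E_f|\theta(x)-\theta(x^-)|\leq4Mwh^{\beta-1}.
\]
There are $O(nw)$ pairs, so $\zeta(v)\lesssim Mw^2h^{\beta-1}=wh^\beta/C_1$.

Also $\zeta(u)/\lambda=\zeta(u_0)$ and $\ip{\psi}{u}\gtrsim Aw=c_0wh^\beta$. For large $C_1$, Lemma~\ref{lem:recip} gives
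\[
\delta\gtrsim wh^\beta=h^{\beta+1}/N .
\]

\emph{Step 4: case (ii).} Here $z=\psi u_0$. Hence $\ip{\psi}{u}=A\|z\|_1$, with $\|z\|_1\gtrsim w^{1-s}$ and $\|u_0\|_1\lesssim w$. By \eqref{eq:blind},
\[
\zeta(z)+\zeta(u)/\lambda\leq2Mh^\beta\big(\|z\|_1+w^{-s}\|u_0\|_1\big)\lesssim Mh^\beta\|z\|_1 .
\]
The choice of $\nu$ gives $A=c_0C_1Mh^\beta$. For large $C_1$, Lemma~\ref{lem:recip} yields
\[
\delta\geq A\|z\|_1/4\gtrsim h^\beta w^{1-s}\geq h^{\beta+1-s}/N .
\]

In both cases $\delta\gtrsim h^{\beta+\gamma}/N$, which gives the assertion for large $C$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:integral}]
Let $J(f)$ be the integral over the half cube. This set is a union of cubes of side $1/m$ centered at design points. Under the stated locality, \eqref{eq:blind} holds for every first-order derivative. Integrating along segments from the centers gives
\[
\E_f|J(\widehat f)-L(\widehat f)|\lesssim Mh^{\beta-1}/m .
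\]
The same bound holds for $|J(f)-L(f)|$ by \eqref{eq:fbounds}. It is $o(h^{\beta+1})$, because $mh^2=h^{1-2\beta/d}\to\infty$. So the lower bound carries over to $J$.

For the upper bound, $J(S_{5/m}Y)$ has variance at most $1/n$. By Lemma~\ref{lem:kernel}, its bias is $O(m^{-\beta})=o(n^{-1/2})$. Add to $Q_hY$ the constant that makes its integral equal to this statistic. The derivatives are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cred}]
\emph{Step 1: the weight and the alternative.} For a small constant $c_0$, put
\[
w=hR^{-2/(2\beta+d)},\qquad A=c_0R^{d/(2\beta+d)}h^\beta,\qquad q=\lceil w^{2\gamma/d-1}\rceil .
\]
Then
\begin{equation}\label{eq:scales}
Aw^{-\beta}=c_0R,\qquad nA^2w^d=c_0^2,\qquad w^{2\gamma/d}\leq qw\leq2w^{2\gamma/d}\leq2h^{2\gamma/d}.
\end{equation}
The bound on $R$ implies that $mw\to\infty$ uniformly in $R$. If $c_0\leq4^{-\beta}$, it also implies $A\leq(2q)^{-\beta}$. For large $n$ we have $qw\leq1/4$.

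Let $\omega:\mathbb{R}^d\to[0,1]$ be smooth, supported in the unit ball and equal to $1$ on the ball of radius $1/2$. Define
\[
u_0=\sum_{z\in q^{-1}\mathbb{Z}^d}\omega\Big(\frac{\cdot-z}{w}\Big),\qquad v=\frac{u_0}{\|u_0\|_2},\qquad \eta=\|v\|_1,\qquad b=A\|u_0\|_2 .
\]
The bumps have disjoint supports, so $\|u_0\|_1\asymp\|u_0\|_2^2\asymp w^{2\gamma}$. Therefore
\begin{equation}\label{eq:eta}
\eta\asymp w^\gamma,\qquad b\asymp A\eta\asymp R^{(d-2\gamma)/(2\beta+d)}h^{\beta+\gamma}.
\end{equation}
We can thus choose $c$ so that $\delta_n\leq b/8$. Set
\[
\psi=1+v,\qquad f_1=Au_0-b/2=bv-b/2 .
\]
Taking $p=1$ shows that $\psi\in\Psi(\gamma,\Lambda)$ for a constant $\Lambda$. For small $c_0$, Lemma~\ref{lem:holder} gives $f_1\in\cF(R)$. Write $U(\theta)=\ip{v}{\theta}$ and $V=3U-L$. Since $f_1=(b/2)(3v-\psi)$,
\begin{equation}\label{eq:ident}
\ip{f_1}{\theta}=\frac b2V(\theta),\qquad L(f_1)=\frac b2(1+\eta),\qquad \|f_1\|_2^2=b^2\Big(\frac54-\eta\Big).
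\end{equation}

\emph{Step 2: the posterior misses the bumps.} Let $x$ lie in the support of a bump. Obtain $f'$ from $f_1$ by deleting that bump and its periodic copies. Then $f'=-b/2$ within distance $1/(2q)$ of $x$, and $|f'+b/2|\leq A\leq(2q)^{-\beta}$ everywhere. Hence $f'\in\cF_x(R)$. By \eqref{eq:scales}, $n\|f_1-f'\|_2^2\leq1$ for small $c_0$. Lemma~\ref{lem:blind} gives $\E_{f_1}|\theta(x)+b/2|\leq2Mh^\beta$. Also $\E_{f_0}|\theta(x)|\leq Mh^\beta$ by \eqref{eq:local}. Summing with the weights $v(x)/n$, we get
\[
\E_{f_0}|U(\theta)|\leq M\eta h^\beta,\qquad \E_{f_1}|U(\theta)+b\eta/2|\leq2M\eta h^\beta .
\]
By Markov's inequality and \eqref{eq:eta},
\begin{equation}\label{eq:markov}
\E_{f_0}\Pi(U<-b/48\,|\,Y)+\E_{f_1}\Pi(U>b/48\,|\,Y)\lesssim MR^{-d/(2\beta+d)}.
\end{equation}

\emph{Step 3: monotonicity.} Fix $\varepsilon$, and let $\mu_j$ be the posterior of $(\theta,\sigma)$ for the data $f_j+\varepsilon$. By Bayes' rule and \eqref{eq:ident}, $d\mu_1\propto e^{nW}d\mu_0$, where
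\[
W=\frac{\ip{f_1}{\theta}-\ip{f_1}{\varepsilon}-\|f_1\|_2^2/2}{\sigma^2}
=\frac{b^2}{2\sigma^2}\Big(\frac{V(\theta)}b-\tau\Big),
\qquad
\tau=\frac54-\eta+\frac{2\ip{f_1}{\varepsilon}}{b^2}.
\]
Let $\mathcal{E}=\{W>-b^2(\tau+1/4)/2\}$. The density $d\mu_1/d\mu_0$ is larger at every point of $\mathcal{E}$ than at every point of its complement. Consequently
\begin{equation}\label{eq:mono}
\mu_0(\mathcal{E})+\mu_1(\mathcal{E}^c)\leq1 .
\end{equation}

Suppose that $1\leq\tau\leq3/2$ and $|\sigma^2-1|\leq1/30$, so that $|\sigma^2-1|(\tau+1/4)<1/16$.
\begin{itemize}
\item If $|L(\theta)|\leq\delta_n$ and $U(\theta)\geq-b/48$, then $V(\theta)\geq-3b/16$. Hence $(\theta,\sigma)\in\mathcal{E}$.
\item If $|L(\theta)-L(f_1)|\leq\delta_n$ and $U(\theta)\leq b/48$, then $V(\theta)\leq-5b/16$. Hence $(\theta,\sigma)\notin\mathcal{E}$.
\end{itemize}
By \eqref{eq:mono}, it follows that
\begin{equation}\label{eq:pathwise}
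\sum_{j=0}^1\mu_j\big(|L(\theta)-L(f_j)|\leq\delta_n\big)\leq1+e(\varepsilon),
\end{equation}
where
\[
e(\varepsilon)=\mu_0(U<-b/48)+\mu_1(U>b/48)+\sum_{j=0}^1\mu_j(|\sigma^2-1|>1/30)+1\{\tau\notin[1,3/2]\}.
\]

For large $n$ we have $\eta\leq1/8$. The variable $\ip{f_1}{\varepsilon}$ has standard deviation $O(bn^{-1/2})$, so
\[
\mathrm{P}(\tau\notin[1,3/2])\lesssim(b\sqrt n)^{-1}\lesssim h^{d/2-\gamma}.
\]
With \eqref{eq:markov}, this gives $\E e(\varepsilon)\leq\Delta_n$. Taking expectations in \eqref{eq:pathwise} proves \eqref{eq:contract}.

If both events in \eqref{eq:cover} occur for the same $\varepsilon$, the left side of \eqref{eq:pathwise} is at least $3/2$. This forces $e(\varepsilon)\geq1/2$, which has probability at most $2\Delta_n$. This proves \eqref{eq:cover}.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:prob}]
Locality was used only to obtain \eqref{eq:markov}. Since $\|f_j\|_\infty\leq A$, the set $\mathcal{G}=\{\|\theta\|_\infty\leq CB_nA\}$ has expected posterior probability tending to one under $f_0$ and $f_1$, for a suitable constant $C$. Let $x$ and $f'$ be as in Step 2. By the change of measure in Lemma~\ref{lem:blind},
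\[
\mathrm{P}_{f_1}(|\theta(x)+b/2|>Mh^\beta)=o(B_n^{-1})
\]
uniformly in $x$. Hence $\E_{f_1}\{|\theta(x)+b/2|1_{\mathcal{G}}\}\leq Mh^\beta+o(A)$. The same bound holds for $\E_{f_0}\{|\theta(x)|1_{\mathcal{G}}\}$. Markov's inequality on $\mathcal{G}$ gives \eqref{eq:markov} with an additional $o(1)$ term.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
We keep the notation of the proof of Theorem~\ref{th:cred}. Let $t=C_2w$ for a large constant $C_2$, so that $t\leq1/q$ for large $n$. By \eqref{eq:kernel} and the rapid decay of the kernel, $\|S_tu_0\|_\infty\lesssim(w/t)^d$. Since $\|u_0\|_1\asymp\|u_0\|_2^2$, we can fix $C_2$ so that $\ip{v}{S_tv}\leq1/2$. As $S_t1=1$ and $S_t$ is nonnegative definite,
\[
D:=\ip{\psi}{\psi-Q_t\psi}\geq\ip{v}{v-S_tv}\geq1/2 .
\]

Take the prior $\theta=\theta'+\xi\psi$, with $\theta'\sim\Pi_t$ and Lebesgue measure for $\xi$. It is invariant under translation along $\psi$. Therefore $L(\theta)|Y\sim\mathrm{N}(L(Y),\|\psi\|_2^2/n)$.

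By conjugacy, $\xi|Y\sim\mathrm{N}(\ip{\psi}{Y-Q_tY}/D,\,1/(nD))$. A posterior draw is the sum of a draw from $\Pi_t(\cdot|Y)$ and $\xi(\psi-Q_t\psi)$. For $f\in\cF(R)$, Lemma~\ref{lem:kernel} gives
\[
|\ip{\psi}{f-Q_tf}|\leq|\ip{v}{f-S_tf}|+O(n^{-1})\lesssim Rw^{\beta+\gamma}+n^{-1}.
\]
Thus $\E_f\xi^2\lesssim R^2w^{2\beta+2\gamma}+n^{-1}$. Also $\|\psi-Q_t\psi\|_\infty\lesssim w^{-\gamma}$. Combining these bounds with \eqref{eq:gaussrisk} and $2\gamma<d$, we obtain
\[
\E_f|\theta(x)-f(x)|^2\lesssim R^2w^{2\beta}+n^{-1}w^{-d}=2R^{2d/(2\beta+d)}h^{2\beta}. \qedhere
\]
\end{proof}

\section{Appendix}

\begin{lemma}\label{lem:holder}
If $\|D^jf\|_\infty\leq Aw^{-|j|}$ for all $|j|\leq\ell+1$, then $\sup_x[f]_x\lesssim Aw^{-\beta}$.
\end{lemma}

\begin{proof}
Let $a=|y-x|/w$. If $a\leq1$, Taylor's theorem bounds $|f(y)-T_xf(y)|$ by a constant times $Aa^{\ell+1}\leq Aa^\beta$. If $a>1$, bounding each term separately gives a constant times $Aa^\ell\leq Aa^\beta$.
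\end{proof}

\begin{lemma}\label{lem:kernel}
For $4/m<t\leq1$ and $|r|<\beta$,
\[
|D^rS_tf(x)-D^rf(x)|\lesssim[f]_xt^{\beta-|r|},\qquad \|D^rS_tf\|_\infty\lesssim t^{-|r|}\|f\|_\infty .
\]
\end{lemma}

\begin{proof}
Let $K$ be the Schwartz function with Fourier transform $\varphi$. By the Poisson summation formula,
\begin{equation}\label{eq:kernel}
S_tf(x)=\frac1{nt^d}\sum_{y\in\cX+\mathbb{Z}^d}K\Big(\frac{x-y}t\Big)f(y).
\end{equation}
The right side is also defined for a polynomial $P$ in place of $f$. The Fourier transform of $y\mapsto K((x-y)/t)P(y)$ is supported in $[-2/t,2/t]^d$, which contains no nonzero point of $m\mathbb{Z}^d$. So the sum equals the corresponding integral. This integral is $P(x)$, because $\varphi=1$ near the origin. Taking $P=T_xf$, we get
\[
D^rS_tf(x)-D^rf(x)=\frac1{nt^{d+|r|}}\sum_{y\in\cX+\mathbb{Z}^d}(D^rK)\Big(\frac{x-y}t\Big)\{f(y)-T_xf(y)\}.
\]
The first bound follows from this display and the second from \eqref{eq:kernel}, using the rapid decay of $D^rK$ and $mt\geq1$.
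\end{proof}

\begin{lemma}\label{lem:weights}
For $0\leq s<1/2$ there is $\Lambda$ such that $\psi_s\in\Psi(1-s,\Lambda)$ for all large $n$.
\end{lemma}

\begin{proof}
We have $\ip{\psi_s}{1}\geq1/2$, and $\|\psi_s\|_2$ is bounded because $2s<1$. We claim that
\[
\|\psi_s(\cdot-y)-\psi_s\|_1\lesssim|y_1|^{1-s}\qquad\text{for }y\in m^{-1}\mathbb{Z}^d .
\]
This is clear for $s=0$, for $y_1=0$ and for $|y_1|>1/4$. In the remaining case, let $\rho(x)$ be the distance from $x_1$ to $\mathbb{Z}$. The design points with $\rho\leq2|y_1|$ contribute $O(|y_1|^{1-s})$. At the other points the difference is $O(|y_1|\rho^{-s-1})$, and these contribute the same order.

Now take $p=S_{2h}\psi_s$, whose frequencies lie in $[-1/h,1/h]^d$. The kernel weights in \eqref{eq:kernel} sum to one, so
\[
\|\psi_s-p\|_1\lesssim\frac1{n(2h)^d}\sum_{y\in m^{-1}\mathbb{Z}^d}\Big|K\Big(\frac y{2h}\Big)\Big|\,|y_1|^{1-s}\lesssim h^{1-s}. \qedhere
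\]
\end{proof}

\end{document}
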